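\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=0.8in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{f}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\tr}{tr}
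\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A necessary and sufficient condition for the well-posedness of the fractional Zener wave equation in heterogeneous materials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the fractional Zener model, the stress $\bsig$ and the displacement $\bu$ of a viscoelastic solid are linked by $(1+\tau^\alpha D_t^\alpha)\bsig=(1+\rho^\alpha D_t^\alpha)\sC\beps(\bu)$, with $\alpha\in(0,1)$. Oparnica and S\"uli proved that the resulting wave equation is well-posed for constant $\tau\le\rho$. We allow the density, the elasticity tensor $\sC$ and the two times $\tau$, $\rho$ to be merely measurable functions, with positive upper and lower bounds, on an arbitrary open subset of $\R^d$. We prove that the problem is well-posed \emph{if and only if} $\tau\le\rho$ almost everywhere. In that case the solution is strongly continuous in the energy space and satisfies an estimate that is uniform in time. If $\tau>\rho$ on a set of positive measure, possibly nowhere dense, then some smooth, compactly supported initial velocity admits no weak solution on any time interval. Moreover, the problem is then solvable for all compactly supported loads of Gevrey order $s>1$ precisely when $s<1/(1-\alpha)$. The characterization of well-posedness extends to log-H\"older continuous orders $\alpha(\bx)$, and it fails if that modulus of continuity is weakened by a $\log\log$ factor.
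\end{abstract}

\section{Statement of the problem}

Let $\Omega\subset\R^d$, $d\ge1$, be a nonempty open set and let $T>0$. A material of density $\varrho$ that fills $\Omega$ and is subjected to a load $\bF$ moves according to
\begin{align}\label{motion}
\varrho\ddot\bu=\Div\bsig+\bF\quad\mbox{in $(0,T)\times\Omega$},\qquad \bu=\mathbf 0\quad\mbox{on $(0,T)\times\partial\Omega$}.
\end{align}
The displacement, the velocity and the stress are prescribed initially:
\begin{align}\label{ic}
\bu(0,\cdot)=\bg,\qquad \dot\bu(0,\cdot)=\bh,\qquad \bsig(0,\cdot)=\bs .
\end{align}
With $\beps(\bu):=\frac12(\nabla\bu+(\nabla\bu)^{\rm T})$, the system is closed by the fractional Zener law of Caputo and Mainardi \cite{CM},
\begin{align}\label{law}
(1+\tau^\alpha D_t^\alpha)\bsig=(1+\rho^\alpha D_t^\alpha)\,\sC\beps(\bu).
\end{align}
Here $D_t^\alpha$ is the Caputo derivative, $\tau$ is the \textit{relaxation time}, $\rho$ is the \textit{retardation time}, and $\sC$ is a symmetric linear map on real symmetric $d\times d$ matrices. In an isotropic material $\sC\beps=2\mu\beps+\lambda\tr(\beps)\mathbf I$. Throughout the paper $\varrho,\tau,\rho,\sC,\alpha$ are measurable functions of $\bx$, and there are constants $c_0$, $\alpha_\pm$ such that
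\begin{align}\label{coeff}
0<c_0\le\varrho,\ \tau,\ \rho,\ \sC\le c_0^{-1},\qquad 0<\alpha_-\le\alpha\le\alpha_+<1\qquad\mbox{a.e.\ in $\Omega$}.
\end{align}

The inequality $\tau\le\rho$ is the restriction that thermodynamics places on \eqref{law}; see Bagley and Torvik \cite{BT}. Oparnica and S\"uli \cite[Theorem 4.1]{OS} considered constant $\alpha$, constant $\tau\le\rho$, and isotropic materials in a bounded Lipschitz domain in $\R^3$. For arbitrary finite-energy data they obtained a unique solution, weakly continuous in the energy space, and an energy bound that grows exponentially in time. They point out that their analysis depends on $\tau\le\rho$.

Several other existence theories are available. Desch and Grimmer \cite{DG} developed a semigroup setting for completely monotone relaxation moduli, and Saedpanah \cite{Sae} treated fractional viscoelasticity by Galerkin approximation. Picard, Trostorff and Waurick \cite{PTW} studied first-order systems with fractional material laws. Brown, Du, Eruslu and Sayas \cite{BDES} allowed anisotropy and bounded measurable relaxation times, for a body initially at rest. Grebnev and Stefanov \cite{GS} recently proved well-posedness and constructed geometric optics solutions for smooth, spatially varying, weakly singular kernels. For constant coefficients, Broucke and Oparnica \cite{BO} found that the Gevrey order $1/(1-\alpha)$ is critical for the regularity of the fundamental solution. All of these results concern dissipative materials.

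Our purpose is to decide exactly when \eqref{motion}--\eqref{law} is well-posed. Theorem \ref{th:exist} shows that $\tau\le\rho$ a.e.\ is sufficient under \eqref{coeff} alone. It improves the theorem of \cite{OS} by giving strong continuity and a bound uniform in time, for a larger class of materials, domains and loads. That half of the argument uses established methods. The main contribution is the converse, Theorem \ref{th:non} and Corollary \ref{cor}: the same inequality is \emph{necessary}, with no regularity required of $\varrho$, $\sC$, $\tau$ or $\rho$. We also determine the Gevrey order at which solvability is lost. The converse holds for constant $\alpha$ and, more generally, whenever
\begin{align}\label{log}
\limsup_{\bx\to\bx_0}\,|\alpha(\bx)-\alpha(\bx_0)|\,\log\frac1{|\bx-\bx_0|}<\infty\qquad\mbox{for a.e.\ $\bx_0\in\Omega$}.
\end{align}
This covers orders that are piecewise H\"older continuous with interfaces of measure zero. Theorem \ref{th:ex} shows that \eqref{log} can be neither omitted nor relaxed by a $\log\log$ factor.

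For constant coefficients the instability is visible in the dispersion relation: if $\tau>\rho$, waves of frequency $\omega$ grow at a rate of order $\omega^{1-\alpha}$. The classical way to turn such an observation into an ill-posedness theorem is due to Lax \cite{Lax} and Mizohata \cite{Miz}. It follows a single wave packet and requires regular coefficients. Under \eqref{coeff} there are no rays, the set $\{\tau>\rho\}$ may have empty interior, and a given wave might concentrate on the complement of that set, where it is damped. We know of no earlier necessity result in this setting. We follow about $\omega^d$ waves at once and differentiate their Gram determinant. An orthonormal family of that size cannot concentrate on a set of small relative measure, so the determinant must grow. The combination of Liouville's formula with a collective bound for orthonormal families is borrowed from the theory of attractors \cite{Tem}. A related principle, that the mean decay rate of damped waves is given by the mean of the damping, appears in Sj\"ostrand's work \cite{Sj}.

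\section{Zener's model as a first-order system}

In this section we rewrite the model as a conservative system perturbed by an operator of order $1-\alpha$ in time. All spaces are complexified; since the coefficients are real, this does not affect solvability. We write $\LL^2$ and $\HH^1_0$ for spaces of vector fields or of symmetric matrix fields on $\Omega$, and $\|\cdot\|_2$, $(\cdot,\cdot)$ for the norm and inner product of $\LL^2$. A tilde denotes the Laplace transform in $t$, and $\ast$ denotes convolution in $t$, with functions on $(0,T)$ extended by zero. Set
\[
\beta:=(\rho/\tau)^\alpha-1,\qquad \sG:=(1+\beta)\sC,\qquad e(t,\bx):=E_{\alpha,1}(-(t/\rho)^\alpha),\qquad k:=-\dot e,
\]
where $E_{\alpha,1}$ is the Mittag--Leffler function. Note that $\beta\ge0$ exactly where $\tau\le\rho$. We use the classical formulae (cf.\ \cite{GM})
\begin{align}\label{ML}
\tilde k(p)=\frac1{1+(\rho p)^\alpha},\quad k(t)=\int_0^\infty\ee^{-yt}n(y)\dd y,\quad n(y):=\frac{\pi^{-1}(\rho y)^\alpha\sin\alpha\pi}{1+2(\rho y)^\alpha\cos\alpha\pi+(\rho y)^{2\alpha}}.
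\end{align}
By \eqref{coeff} we have $0\le n(y)\le C\min(y^{\alpha_-},y^{-\alpha_-})$ uniformly in $\bx$. Hence
\[
K_0:=\int_0^\infty\|k(t,\cdot)\|_{\LL^\infty(\Omega)}\dd t<\infty .
\]
If $\alpha$ and $\rho$ are constant, then $K_0=1$.

Let $I^\alpha$ denote convolution with $t^{\alpha-1}/\Gamma(\alpha)$. As usual, the law \eqref{law} together with its initial values is understood in the integrated form
\begin{align}\label{lawint}
I^\alpha(\bsig-\sC\beps(\bu))+\tau^\alpha(\bsig-\bs)=\rho^\alpha\sC\beps(\bu-\bg).
\end{align}
For $\bw:=\sG\beps(\bu)-\bsig$ and $\bw_0:=\sG\beps(\bg)-\bs$, this is the Abel equation $\rho^\alpha(\bw-\bw_0)+I^\alpha\bw=\beta I^\alpha\bsig$. It has a unique solution for a.e.\ $\bx$, and so \eqref{lawint} is equivalent to
\begin{align}\label{creep}
\sG\beps(\bu)=\bsig+\beta\,k\ast\bsig+e\,\bw_0 .
\end{align}

Let $\cH$ be the Hilbert space of pairs $U=(\bv,\bsig)\in\LL^2\times\LL^2$, with inner product $\langle\cdot,\cdot\rangle$ and norm
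\[
\|U\|^2:=\int_\Omega\varrho|\bv|^2+\sG^{-1}\bsig:\overline\bsig\dd\bx .
\]
Define $P(\bv,\bsig):=(\mathbf 0,\bsig)$ and
\[
\cA(\bv,\bsig):=-(\varrho^{-1}\Div\bsig,\ \sG\beps(\bv)),\qquad D(\cA):=\{\bv\in\HH^1_0,\ \Div\bsig\in\LL^2\}.
\]
Korn's inequality $\|\nabla\bv\|_2^2\le2\|\beps(\bv)\|_2^2$ holds in $\HH^1_0$ for every open set. Thus $\beps$ is closed on $\HH_0^1$, with adjoint $-\Div$, and $\cA$ is skew-adjoint. Differentiating \eqref{creep} formally, we arrive at the following system for $U=(\dot\bu,\bsig)$:
\begin{align}\label{sys}
\dot U+\cA U+\beta\,\partial_t(k\ast PU)=F,\qquad U(0)=U_0,
\end{align}
where
\begin{align}\label{data}
U_0=(\bh,\bs),\qquad F=(\bF/\varrho,\ k\,\bw_0).
\end{align}
For any $U_0\in\cH$ and $F\in\LL^1(0,T;\cH)$, a \textit{solution} of \eqref{sys} will mean a function $U\in\LL^2(0,T;\cH)$ such that, for a.e.\ $t$, we have $\int_0^tU\in D(\cA)$ and
\begin{align}\label{sysint}
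U(t)+\beta(k\ast PU)(t)+\cA\int_0^tU=U_0+\int_0^tF .
\end{align}
Because $\cA$ is closed, the triples $(U_0,F,U)$ satisfying \eqref{sysint} form a closed linear subspace of $\cH\times\LL^1(0,T;\cH)\times\LL^2(0,T;\cH)$.

The symbol of the memory term in \eqref{sys} is $b(p)P$, where
\begin{align}\label{symbol}
b(p)=b(\bx,p):=\frac{\beta\,p}{1+(\rho p)^\alpha}=\frac{\beta}{p^{-1}+\rho^\alpha p^{\alpha-1}} .
\end{align}
For $\re p\ge0$, $p\neq0$, we have $|b(p)|\le C|p|^{1-\alpha(\bx)}$, and $\re b(p)\ge0$ wherever $\beta\ge0$. We write
\[
R(p):=(p+\cA+b(p)P)^{-1}
\]
whenever this inverse exists.

\section{Energy estimate and domain of dependence}

We need two a priori results. The first uses the sign of $\beta$ and the second does not.

\begin{lemma}\label{le:energy}
Suppose that $\beta\ge0$ a.e. If $U\in\CC^1([0,T];D(\cA))$ satisfies \eqref{sys} with $F\in\LL^1(0,T;\cH)$, then
\begin{align}\label{contr}
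\|U(t)\|\le\|U_0\|+\int_0^t\|F\|,\qquad t\in[0,T].
\end{align}
\end{lemma}

\noindent\textit{Proof.}
Write $U=(\bv,\bsig)$ and decompose the memory into exponential modes, as in \cite{DG}. For $y>0$ let $\mathbf z_y$ solve $\dot{\mathbf z}_y=y(\sG^{-1/2}\bsig-\mathbf z_y)$ with $\mathbf z_y(0)=\mathbf 0$. By \eqref{ML}, $\sG^{-1/2}k\ast\bsig=\int_0^\infty\mathbf z_y\,n(y)y^{-1}\dd y$. At a.e.\ $\bx$,
\[
\re\int_0^t\dot{\mathbf z}_y:\sG^{-1/2}\overline\bsig=\frac12|\mathbf z_y(t)|^2+\frac1y\int_0^t|\dot{\mathbf z}_y|^2\ge0 .
\]
We integrate this against $\beta n(y)y^{-1}\dd y\dd\bx$. Fubini's theorem applies because $\int_0^t\|\dot{\mathbf z}_y\|_2\le\|U_0\|+\int_0^t\|\dot U\|$. The result is $\re\int_0^t\langle\beta\partial_t(k\ast PU),U\rangle\ge0$. Since $\cA$ is skew-adjoint, $\|U(t)\|^2\le\|U_0\|^2+2\int_0^t\|F\|\|U\|$, which implies \eqref{contr}. $\quad\Box$

\medskip

Fix $c_\infty\ge1$ such that $2|\bsig||\bv|\le c_\infty(\varrho|\bv|^2+\sG^{-1}\bsig:\overline\bsig)$ a.e., for all vectors $\bv$ and symmetric matrices $\bsig$. For dissipative materials, finite speed of propagation was proved by McLaughlin and Yoon \cite{MY}. We need it without a sign condition.

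\begin{lemma}\label{le:speed}
Let $\ft:\R^d\to[0,\infty)$ have Lipschitz constant at most $1/(2c_\infty)$. Let $U$ be a solution of \eqref{sys} with $U_0=0$ and with $F=0$ in $\{t<\ft(\bx)\}$. Then $U=0$ in $\{t<\ft(\bx)\}$. In particular, solutions of \eqref{sys} are unique, whatever the sign of $\beta$.
\end{lemma}

\noindent\textit{Proof.}
Choose $T'<T$, as close to $T$ as we please, with $\int_0^{T'}U\in D(\cA)$. Replace $\ft$ by $\min(\ft,T')$ and $U$ by zero for $t>T'$. Let $H(t)$, $t>0$, be the left-hand side of \eqref{sysint} for this modified function. Then $H=0$ in $\{t<\ft(\bx)\}$ and $\int_0^\infty\ee^{-t}\|H\|\dd t<\infty$. Hence $\|\ee^{p\ft}\tilde H(p)\|\le C$ for real $p\ge1$. Also, $(p+\cA+b(p)P)\tilde U=p\tilde H$.

The function $Y=(Y_1,Y_2):=\ee^{p\ft}\tilde U$ belongs to $D(\cA)$, and
\[
\re\langle\ee^{p\ft}\cA\tilde U,Y\rangle=2p\re\int_\Omega(Y_2\nabla\ft)\cdot\overline{Y_1}\dd\bx\ge-\frac p2\|Y\|^2 .
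\]
For large $p$ we have $|b(p)|\le p/4$, and therefore $\|Y\|\le4\|\ee^{p\ft}\tilde H\|\le C$.

Fix $t'\in(0,T')$ and $Z\in\cH$ vanishing outside $\{\ft\ge t'\}$. By the last bound, the entire function
\[
p\mapsto\int_0^{t'}\ee^{p(t'-t)}\langle U(t),Z\rangle\dd t
\]
is bounded on the positive real axis. It is of exponential type, is bounded for $\re p\le0$, and tends to zero as $p\to-\infty$. By the Phragm\'en--Lindel\"of and Liouville theorems it vanishes identically. Thus $U=0$ on $(0,t')\times\{\ft\ge t'\}$, which proves the first assertion. Uniqueness follows on taking $\ft\equiv T$. $\quad\Box$

\section{Existence of weak solutions}

We choose a wide class of solutions, so that the nonexistence results below are correspondingly strong.

\begin{definition}[Weak solution]\label{def}
Suppose that
\begin{align}\label{admiss}
\bg\in\HH^1_0,\qquad\bh\in\LL^2,\qquad\bs=\bs^{\rm T}\in\LL^2,\qquad\bF\in\LL^1(0,T;\LL^2).
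\end{align}
A weak solution of \eqref{motion}--\eqref{law} on $(0,T)$ is a pair
\[
\bu\in\LL^2(0,T;\HH^1_0)\cap\HH^1(0,T;\LL^2),\qquad\bsig=\bsig^{\rm T}\in\LL^2(0,T;\LL^2),
\]
with $\bu(0)=\bg$, such that, for a.e.\ $t$, equation \eqref{lawint} holds and $\varrho\dot\bu(t)=\varrho\bh+\Div\int_0^t\bsig+\int_0^t\bF$ in $\HH^{-1}$.
\end{definition}

By \eqref{creep} and $e=1-\int_0^tk$, a pair $(\bu,\bsig)$ is a weak solution if and only if $\bu(0)=\bg$ and $U=(\dot\bu,\bsig)$ is a solution of \eqref{sys}, \eqref{data}. In particular, weak solutions are unique. In the setting of \cite{OS}, applying $\tau^\alpha(1+\beta k\ast)$ to the equation of motion and using \eqref{creep} gives the evolution equation studied there.

For $s>1$, let $\cG^s_c$ denote the compactly supported smooth functions $f$, possibly with values in a Hilbert space, for which
\[
|f|_{s,M}:=\sup_j\frac{\sup|\partial^jf|}{M^{|j|}(|j|!)^s}<\infty\quad\mbox{for some $M>0$}.
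\]
If $f\in\cG_c^{1/\theta}(\R)$ is supported in $[t_-,t_+]$, then integration by parts gives the standard bound
\begin{align}\label{PW}
|\tilde f(p)|\le C|f|_{1/\theta,M}\exp\big(\max(-t_-\re p,-t_+\re p)-c|p|^\theta\big),
\end{align}
where $C,c>0$ depend only on $\theta$, $M$ and $t_+-t_-$.

\begin{lemma}\label{le:contour}
Let $0<\theta_1<\theta_0<\theta<1$. Suppose that $\re b(p)\ge-C_0|p|^{\theta_1}$ a.e.\ for $\re p\ge0$, $|p|\ge1$; this always holds with $\theta_1=1-\alpha_-$. For $\ell\ge\ell_0(C_0,\theta_0,\theta_1)$, the operator $R(p)$ exists, with $\|R(p)\|\le2/\re p$, on and to the right of the contour
\[
\Gamma_\ell:\quad p=\max(|\xi|,\ell)^{\theta_0}+\ii\xi,\qquad\xi\in\R .
\]
If $F\in\cG_c^{1/\theta}(\R;\cH)$ vanishes for $t\le t_-$, then
\begin{align}\label{contour}
U(t):=\frac1{2\pi\ii}\int_{\Gamma_\ell}\ee^{pt}R(p)\tilde F(p)\dd p
\end{align}
belongs to $\CC^\infty(\R;D(\cA))$, vanishes for $t\le t_-$, and satisfies the equation in \eqref{sys}.
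\end{lemma}

\noindent\textit{Proof.}
In the region in question, $|p|\le2(\re p)^{1/\theta_0}$. Hence $\re(p+b(p))\ge\frac12\re p$ when $\ell_0$ is large. Both $p+\cA+b(p)P$ and its adjoint are then coercive with constant $\frac12\re p$, so $R(p)$ exists, is holomorphic, and obeys the stated bound. Moreover, $\|\cA R(p)\|\le C|p|$.

By \eqref{PW} and $\theta>\theta_0$, the integral \eqref{contour} and all of its time derivatives converge in $D(\cA)$. By Cauchy's theorem it is independent of $\ell$. Letting $\ell\to\infty$ shows that it vanishes for $t\le t_-$. By Fubini's theorem, convolution with $k$ multiplies the integrand by $\tilde k(p)$. The left-hand side of \eqref{sys} therefore equals $\frac1{2\pi\ii}\int_{\Gamma_\ell}\ee^{pt}\tilde F(p)\dd p=F(t)$. $\quad\Box$

\begin{theorem}\label{th:exist}
Assume \eqref{coeff}, and suppose that $\tau\le\rho$ a.e.\ in $\Omega$. For every $T>0$ and all data \eqref{admiss} there is a unique weak solution. It satisfies
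\[
\bu\in\CC([0,T];\HH^1_0)\cap\CC^1([0,T];\LL^2),\qquad\bsig\in\CC([0,T];\LL^2),
\]
and it attains the initial values \eqref{ic}. For all $t\in[0,T]$,
\begin{align}\label{EE}
\|(\dot\bu(t),\bsig(t))\|\le\|(\bh,\bs)\|+K_0\|(\mathbf 0,\sG\beps(\bg)-\bs)\|+\int_0^t\|\varrho^{-1/2}\bF\|_2 .
\end{align}
The norm $\|\nabla\bu(t)\|_2$ is bounded by the right-hand side of \eqref{EE} times a constant independent of $t$ and $T$.
\end{theorem}

\noindent\textit{Proof.}
STEP 1: \textit{Solution of the system.} Let $F\in\LL^1(0,T;\cH)$ and, to begin with, $U_0\in D(\cA)$. Fix $\theta\in(1-\alpha_-,1)$ and choose $F_n\in\cG_c^{1/\theta}((0,T);\cH)$ converging in $\LL^1(0,T;\cH)$ to $F-\cA U_0-\beta kPU_0$. Let $Y_n$ be the corresponding solutions from Lemma \ref{le:contour}. Then $U_0+Y_n$ solves \eqref{sys} with the right-hand side $F_n+\cA U_0+\beta kPU_0$, which tends to $F$.

By Lemma \ref{le:energy} applied to differences, $U_0+Y_n$ converges in $\CC([0,T];\cH)$. The limit is a solution, takes the value $U_0$ at $t=0$, and satisfies \eqref{contr}. By \eqref{contr} and the density of $D(\cA)$, the same conclusions hold for every $U_0\in\cH$.

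\smallskip
STEP 2: \textit{Return to the displacement.} Take the data \eqref{data}, write $U=(\bv,\bsig)$, and set $\bu:=\bg+\int_0^t\bv$. Then \eqref{contr} gives \eqref{EE}. The continuity of $\bu$ in $\HH_0^1$ and the bound on $\nabla\bu$ follow from \eqref{creep}, the finiteness of $K_0$ and Korn's inequality. Uniqueness is contained in Lemma \ref{le:speed}. $\quad\Box$

\section{Growth of high-frequency waves}

We now suppose that $\beta<0$ on a set of positive measure, and we construct solutions that grow rapidly. The following elliptic estimate will replace the spatial regularity that the stress does not have. For $\Xi>0$, let $\Pi$ be the Fourier projection of $\LL^2(\R^d)$ onto the frequencies of modulus at most $\Xi$.

\begin{lemma}\label{le:elliptic}
Let $\Omega=\R^d$ and let $\sG_0$ be a constant tensor. If $\bu\in\HH^1$, $\bZ\in\LL^2$, $\bsig=\sG\beps(\bu)+\bZ$ and $\Div\bsig\in\LL^2$, then
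\[
\|(I-\Pi)\beps(\bu)\|_2\le C\big(\Xi^{-1}\|\Div\bsig\|_2+\|\bZ\|_2+\|(\sG-\sG_0)\Pi\beps(\bu)\|_2\big),
\]
where $C$ depends only on the lower bound for $\sG$.
\end{lemma}

\noindent\textit{Proof.}
Let $\bw:=(I-\Pi)\bu$. By Plancherel's theorem, $(\sG_0\Pi\beps(\bu),\beps(\bw))=0$. Therefore
\[
(\sG\beps(\bw),\beps(\bw))=-(\Div\bsig,\bw)-\big(\bZ+(\sG-\sG_0)\Pi\beps(\bu),\beps(\bw)\big).
\]
It remains to use $\|\bw\|_2\le\Xi^{-1}\|\nabla\bw\|_2\le\sqrt2\,\Xi^{-1}\|\beps(\bw)\|_2$. $\quad\Box$

\medskip

Choose a Lebesgue point of $\sG$ and $\beta$ at which \eqref{coeff} holds and $\beta<0$, and make it the origin. Denote the values of $\sG,\beta,\alpha$ at this point by $\sG_0,\beta_0,\alpha_0$. With $Q_r:=(-r,r)^d$, put
\[
B_r:=\{\bx\in Q_{3r}:\beta(\bx)>\beta_0/2\},\qquad w_r:=1_{Q_{3r}}|\sG-\sG_0|+1_{B_r}.
\]
By the choice of the origin,
\begin{align}\label{delta}
\delta(r):=r^{-d}\|w_r\|_2^2\to0\qquad\mbox{as $r\to0$}.
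\end{align}

Fix exponents $1-\alpha_-<\theta_0<\theta<1$, and set $\vartheta_0:=(1-\alpha_+)/2$. Fix also two cut-off functions with values in $[0,1]$: a function $\chi\in\cG_c^{1/\theta}(Q_2)$ equal to $1$ on $Q_1$, and a function $\zeta\in\cG_c^{1/\theta}((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. Let $W=W_{r,\omega}$ be the space of vector fields
\begin{align}\label{W}
\bq(\bx)=\chi(\bx/r)\,\mathcal T(\bx)\,\mathbf e_1,\qquad\mathcal T(\bx)=\sum_{\mathbf j\in(\pi/r)\mathbb Z^d,\ \omega\le|\mathbf j|\le2\omega}a_{\mathbf j}\,\ee^{\ii\mathbf j\cdot\bx},\qquad a_{\mathbf j}\in\mathbb C,
\end{align}
with the $\LL^2$ inner product. Let $\iota:W\to\cH$ be either one of the maps $\bq\mapsto(\bq/\varrho,\mathbf 0)$ and $\bq\mapsto(\bq,\mathbf 0)$. The first will be used for loads and the second for initial velocities.

\begin{proposition}\label{pr:growth}
For every $A>0$ there are positive constants $c_*$, $C_*$, $\omega_0$ and $r_0\le1$, with $\overline{Q_{3r_0}}\subset\Omega$, that have the following property. Suppose that
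\begin{align}\label{scales}
\omega\ge\omega_0,\qquad\omega^{-\vartheta_0}\le r\le r_0,\qquad|\alpha-\alpha_0|\log\omega\le A\quad\mbox{a.e.\ in $Q_{3r}$},
\end{align}
and put $t_0:=r/(8c_\infty)$. Then there exist $\bq\in W$ with $\|\bq\|_2=1$, and $\Phi\in\CC^\infty(\R)$ with
\begin{align}\label{Phi}
|\Phi^{(j)}(t)|\le(C_*\omega)^{j+1}\qquad\mbox{for $|t|\le1$, $j\ge0$},
\end{align}
such that the solution $Y$ given by Lemma \ref{le:contour} for $F(t)=\zeta(t/t_0)\Phi(t)\,\iota\bq$ satisfies
\[
\|Y(t_0)\|\ge\exp\big(c_*\,r\,\omega^{1-\alpha_0}\big).
\]
\end{proposition}

\noindent\textit{Proof.}
Write $\Lambda:=\omega^{1-\alpha_0}$. By \eqref{scales}, $r\omega\ge\omega^{1/2}$ and $r\Lambda\ge\omega^{\vartheta_0}$. We shall choose, in this order, a large number $L$, a small number $\eta$, then $r_0$, and finally $\omega_0$. The positive constants $C,c,c_1$ do not depend on $\eta$, $r$ or $\omega$. The constants $C_\eta,c_\eta$ may also depend on $\eta$. The symbol $o(1)$ refers to $\omega\to\infty$ with $\eta$ fixed, uniformly in all other quantities, and $\omega$ is always taken sufficiently large.

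\smallskip
STEP 1: \textit{Reduction to $\R^d$.} Consider the material on $\R^d$ whose coefficients are the given ones in $Q_{3r}$ and equal their values at the origin elsewhere. The source $F$ is supported in $[-t_0,t_0]\times Q_{2r}$. Apply Lemma \ref{le:speed} with $\ft=\dist(\cdot,Q_{2r})/(2c_\infty)$, measuring time from $-t_0$. It shows that, for $t\le t_0$, the solution in the new material vanishes at distances greater than $4c_\infty t_0=r/2$ from $Q_{2r}$. That solution therefore also solves the original problem up to time $t_0$, and by uniqueness it equals $Y$ there. From now on we work in the new material.

\smallskip
STEP 2: \textit{Many sources in one frequency band.} We have $\dim W\ge c(r\omega)^d$. Since $\mathcal T$ is $2r$-periodic and $\chi=1$ on $Q_1$, we have $\|\mathcal T\|_{\LL^2(Q_{2r})}\le2^{d/2}\|\bq\|_2$. It follows that, for $\bq\in W$ and $\bv\in\HH^1$,
\begin{align}\label{bern}
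\|\nabla\bq\|_2\le C\omega\|\bq\|_2,\qquad|(\bq,\bv)|\le C\omega^{-1}\|\bq\|_2\big(\|\nabla\bv\|_2+r^{-1}\|\bv\|_2\big).
\end{align}
For the second inequality, write $\mathcal T$ as the Laplacian of a trigonometric polynomial and integrate by parts once.

Let $\mathcal E$ be the spectral measure of the self-adjoint operator $\ii\cA$. Let $\mathcal E_{\rm lo}$, $\mathcal E_{\rm mid}$ and $\mathcal E_{\rm hi}$ correspond to $|\xi|<\omega/L$, to $\omega/L\le|\xi|\le L\omega$ and to $|\xi|>L\omega$, respectively. Put $X:=(\bq/\varrho,\mathbf 0)$ and $X':=(\bq,\mathbf 0)$. If $Z=(\bv,\bsig)$ lies in the range of $\mathcal E_{\rm lo}$, then $\|\nabla\bv\|_2\le C\|\cA Z\|\le C\omega L^{-1}\|Z\|$. Thus \eqref{bern} yields
\[
\|\mathcal E_{\rm lo}X\|\le C\big(L^{-1}+(r\omega)^{-1}\big)\|\bq\|_2,\qquad\|\mathcal E_{\rm hi}X'\|\le(L\omega)^{-1}\|\cA X'\|\le CL^{-1}\|\bq\|_2 .
\]
As $\langle X,X'\rangle=\|\bq\|_2^2$, we can fix $L\ge1$ so that $|\langle\mathcal E_{\rm mid}X,\mathcal E_{\rm mid}X'\rangle|\ge\frac12\|\bq\|_2^2$. Hence $\|\mathcal E_{\rm mid}\iota\bq\|\ge c\|\bq\|_2$ for both choices of $\iota$. The unitary operator $J:=I-2P$ anticommutes with $\cA$ and fixes $\iota\bq$. The spectral measure of $\iota\bq$ is therefore even, and
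\[
\|\mathcal E([\omega/L,L\omega])\iota\bq\|^2\ge c\|\bq\|_2^2\qquad\mbox{for all $\bq\in W$}.
\]

Let $0<\eta\le1/(4L)$ and $\kappa:=\eta\omega$. Cover $[\omega/L,L\omega]$ by at most $C_\eta$ intervals of length $\kappa/4$ whose centres belong to it. For one of them, say $I_*$, with centre $\omega_*$, the form $\bq\mapsto\|\mathcal E(I_*)\iota\bq\|^2$ on $W$ has trace at least $c_\eta\dim W$. Its eigenvalues lie in $[0,C]$, so a fixed proportion of them are bounded away from zero. We obtain a subspace $W_*\subset W$ with
\begin{align}\label{Wstar}
N:=\dim W_*\ge c_\eta(r\omega)^d,\qquad\|\mathcal E(I_*)\iota\bq\|\ge c_\eta\|\bq\|_2\quad\mbox{for all $\bq\in W_*$}.
\end{align}

\smallskip
STEP 3: \textit{Band-limited solutions.} On the disc $|p-\ii\omega_*|\le\omega/(2L)$ we have
\[
b(p)=\beta\rho^{-\alpha}p^{1-\alpha}\big(1+O(\omega^{-\alpha_-})\big).
\]
By \eqref{scales}, $\ee^{-A}\Lambda\le\omega^{1-\alpha(\bx)}\le\ee^A\Lambda$. Also, $\re\ii^{1-\alpha}\ge\sin(\alpha_-\pi/2)$, and $\beta\le\beta_0/2<0$ outside $B_r$. Let $b_*:=b(\ii\omega_*)$ and $\mathbb D:=\{|p-\ii\omega_*|<\kappa\}$. These facts and Cauchy's estimate give
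\begin{align}\label{bstar}
|b_*|\le C\Lambda,\qquad-\re b_*\ge c_1\Lambda-C\Lambda1_{B_r},\qquad|b(p)-b_*|\le C\eta\Lambda\quad\mbox{for $p\in\mathbb D$}.
\end{align}

Set $\ell:=4L\omega$ and $\nu:=\ell^{\theta_0}$. Then $\Lambda/\nu=o(1)$ and $\nu/\kappa^\theta=o(1)$; in particular $\nu\le\kappa/4$. Define
\[
\psi(\xi):=\zeta(4(\xi-\omega_*)/\kappa),\qquad\psi_1(\xi):=\zeta(2(\xi-\omega_*)/\kappa).
\]
Thus $\psi=1$ on $I_*$, and $\psi_1=1$ on the support of $\psi$. Let $a(\bx,p)$ be measurable in $\bx$, holomorphic in $p\in\mathbb D$, and bounded by $|a|_\infty$. By Cauchy's estimates, $|\partial_\xi^ja(\bx,\nu+\ii\xi)|\le j!(4/\kappa)^j|a|_\infty$ on the support of $\psi_1$. After rescaling $\xi-\omega_*$ by $\kappa$, the bound \eqref{PW} gives
\begin{align}\label{kernel}
\Big|\int_\R\ee^{\ii\xi t}\psi_1(\xi)a(\bx,\nu+\ii\xi)\dd\xi\Big|\le C|a|_\infty\,\kappa\,\ee^{-2\gamma|\kappa t|^\theta},
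\end{align}
and the same with $\psi$ in place of $\psi_1$. Here $\gamma>0$ and $C$ depend only on $\zeta$ and $\theta$. In particular, $\check\psi(t):=\frac1{2\pi}\int\ee^{\ii\xi t}\psi(\xi)\dd\xi$ satisfies $|\check\psi(t)|\le C\kappa\ee^{-2\gamma|\kappa t|^\theta}$. We shall repeatedly use the inequality
\begin{align}\label{nut}
\nu|t|\le C|\omega t|^{\theta_0}\qquad\mbox{for $|t|\le1$}.
\end{align}
We take $\Phi(t):=\ee^{\nu t}\check\psi(t)$. Then \eqref{kernel}, with $\psi$ and $a=p^j$, and \eqref{nut} prove \eqref{Phi}.

For $\bq\in W_*$ and $a$ as above, define
\[
V_a(t):=\frac1{2\pi}\int_\R\ee^{\ii\xi t}\psi(\xi)\,a(\cdot,\nu+\ii\xi)\,R(\nu+\ii\xi)\,\iota\bq\dd\xi,\qquad V:=V_1 .
\]
The function $V$ is smooth and bounded, with values in $D(\cA)$, and
\begin{align}\label{Veq}
\dot V+(\nu+\cA)V+PV_b=\check\psi\,\iota\bq .
\end{align}
Moreover, $V_a$ is the convolution of $V$ with $1/(2\pi)$ times the integral in \eqref{kernel}. Consequently,
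\begin{align}\label{max}
\|V_a(t)\|\le C|a|_\infty\,m(t),\qquad\mbox{where}\quad m(t):=\sup_{y\in\R}\ee^{-\gamma|\kappa y|^\theta}\|V(t+y)\| .
\end{align}

\smallskip
STEP 4: \textit{Control of the memory by the present state.} Since $V$ is bounded, \eqref{Veq} gives
\[
V(t)=\int_{-\infty}^t\ee^{-(t-y)(\nu+\cA)}\big(\check\psi(y)\iota\bq-PV_b(y)\big)\dd y .
\]
By \eqref{bstar} and \eqref{max}, the term containing $V_b$ has norm at most $C\Lambda\nu^{-1}\sup\|V\|$. Hence $\sup\|V\|\le C\|\bq\|_2$, and that term is $o(1)\|\bq\|_2$.

Let $t_1:=(\omega\nu)^{-1/2}$. Then $\nu t_1=o(1)$, whereas $\omega t_1$ grows like a positive power of $\omega$. Hence $\int_{|y|>t_1}|\check\psi|=o(1)$. As $\int_\R\ee^{y\cA}\check\psi(y)\dd y=\psi(\ii\cA)$, we obtain
\[
\big\|V(t_1)-\ee^{-t_1\cA}\psi(\ii\cA)\iota\bq\big\|=o(1)\|\bq\|_2 .
\]
Together with \eqref{Wstar}, this shows that
\begin{align}\label{start}
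\|V(t_1)\|\ge c_\eta\|\bq\|_2 .
\end{align}

Next, by \eqref{Veq}, \eqref{max} and the skew-adjointness of $\cA$,
\begin{align}\label{dV}
\Big|\frac{\dd}{\dd t}\|V(t)\|\Big|\le C\nu\,m(t)+C|\check\psi(t)|\,\|\bq\|_2\qquad\mbox{for a.e.\ $t$}.
\end{align}
The subadditivity of $|\cdot|^\theta$ gives $m(t+z)\le\ee^{\gamma|\kappa z|^\theta}m(t)$. For $0\le z\le y\le1$, concavity gives $y^\theta-z^\theta\ge\theta(y-z)$, and so
\[
\ee^{-\gamma(\kappa y)^\theta}\int_0^y\ee^{\gamma(\kappa z)^\theta}\dd z\le\frac1{\gamma\theta\kappa^\theta}.
\]
Let $t\in[0,1]$ and $|y|\le1$. Integrating \eqref{dV} between $t$ and $t+y$, we find that
\[
\ee^{-\gamma|\kappa y|^\theta}\|V(t+y)\|\le\|V(t)\|+\frac{C\nu}{\kappa^\theta}\,m(t)+C\ee^{-\gamma(\kappa t/2)^\theta}\|\bq\|_2 .
\]
To obtain the last term, use the weight if $|y|\ge t/2$, and the decay of $\check\psi$ on $[t/2,\infty)$ if $|y|<t/2$. The same inequality holds for $|y|>1$, because $\sup\|V\|\le C\|\bq\|_2$. We take the supremum over $y$ and recall that $\nu/\kappa^\theta=o(1)$. This yields
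\begin{align}\label{mV}
m(t)\le2\|V(t)\|+C\ee^{-\gamma(\kappa t/2)^\theta}\|\bq\|_2,\qquad t\in[0,1].
\end{align}

Substituting \eqref{mV} into \eqref{dV} and applying Gronwall's lemma, we have, for $t\in[t_1,1]$,
\[
\ee^{C\nu t}\|V(t)\|\ge\|V(t_1)\|-C\|\bq\|_2\int_{t_1}^1\omega\,\ee^{C\nu y-\gamma(\kappa y/2)^\theta}\dd y .
\]
The integral is $o(1)$, by \eqref{nut}, $\theta>\theta_0$ and $\omega t_1\to\infty$. Thus \eqref{start} implies
\begin{align}\label{lower}
\|V(t)\|\ge c_\eta\ee^{-C\nu t}\|\bq\|_2,\qquad t\in[t_1,1].
\end{align}
By \eqref{nut} and \eqref{lower}, $\omega\ee^{-\gamma(\kappa t/2)^\theta}\|\bq\|_2=o(1)\|V(t)\|$ on this interval. Therefore
\[
m(t)\le3\|V(t)\|,\qquad\|\check\psi(t)\iota\bq\|\le\|V(t)\|,\qquad t\in[t_1,1].
\]

Now set $U_\bq(t):=\ee^{\nu t}V(t)$. We apply \eqref{max} with $a=b-b_*$ and with $a=p-\ii\omega_*$. By \eqref{Veq} and \eqref{bstar}, for all $\bq\in W_*$ and $t\in[t_1,1]$,
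\begin{align}\label{ode}
\|\dot U_\bq+\cA U_\bq+b_*PU_\bq\|\le C\eta\Lambda\|U_\bq\|,\qquad\|\dot U_\bq-\ii\omega_*U_\bq\|\le C\eta\omega\|U_\bq\| .
\end{align}
Since $\Lambda=o(1)\omega$, these two inequalities imply
\begin{align}\label{quasi}
\|(\cA+\ii\omega_*)U_\bq\|\le C\eta\omega\|U_\bq\| .
\end{align}

\smallskip
STEP 5: \textit{The waves do not concentrate on $B_r$.} Fix $t\in[t_1,1]$. By \eqref{lower}, the space $\mathcal U:=\{U_\bq(t):\bq\in W_*\}$ has dimension $N$. Let $U=(\bv,\bsig)\in\mathcal U$. The number $\langle\cA U,JU\rangle=2\re(\bsig,\beps(\bv))$ is real, so
\[
\im\langle(\cA+\ii\omega_*)U,JU\rangle=\omega_*\big(\|U\|^2-2\|PU\|^2\big).
\]
For small $\eta$, \eqref{quasi} therefore gives
\begin{align}\label{equi}
\|PU\|^2\ge\tfrac13\|U\|^2 .
\end{align}

Put $\bu:=\bv/(\ii\omega_*)$. The two components of \eqref{quasi} show that $\bsig=\sG\beps(\bu)+\bZ$, with
\[
\|\bZ\|_2\le C\eta\|U\|,\qquad\|\beps(\bu)\|_2\le C\|U\|,\qquad\|\Div\bsig\|_2\le C\omega\|U\| .
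\]
We split $\beps(\bu)$ into $\Pi\beps(\bu)$ and $(I-\Pi)\beps(\bu)$, with $\Xi:=\omega/\eta$. Lemma \ref{le:elliptic} yields
\[
\|1_{B_r}PU\|\le C\eta\|U\|+C\|w_r\Pi\beps(\bu)\|_2 .
\]
The operator $w_r\Pi$ is Hilbert--Schmidt. By Plancherel's theorem its squared Hilbert--Schmidt norm is $C\Xi^d\|w_r\|_2^2$. The map $U\mapsto\beps(\bu)$ is linear on $\mathcal U$ and has norm at most $C$. Hence every orthonormal basis $U_1,\dots,U_N$ of $\mathcal U$ satisfies
\begin{align}\label{trace}
\sum_{j=1}^N\|1_{B_r}PU_j\|^2\le C\eta^2N+C\eta^{-d}(r\omega)^d\delta(r)\le\big(C\eta^2+C_\eta\delta(r)\big)N ,
\end{align}
where we used \eqref{Wstar} in the last inequality.

\smallskip
STEP 6: \textit{Growth of the Gram determinant.} Let $\bq_1,\dots,\bq_N$ be an orthonormal basis of $W_*$, and let $\mathcal M(t)$ be the Gram matrix of $U_{\bq_1}(t),\dots,U_{\bq_N}(t)$. A change of basis in $W_*$ does not alter the derivative of $\log\det\mathcal M$. At a given time we may therefore compute that derivative with a basis for which the waves $U_j$ are orthonormal at that time. By \eqref{ode}, \eqref{bstar}, \eqref{equi} and \eqref{trace},
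\begin{align*}
\frac12\frac{\dd}{\dd t}\log\det\mathcal M=\sum_{j=1}^N\re\langle\dot U_j,U_j\rangle&\ge-\sum_{j=1}^N\re\langle b_*PU_j,U_j\rangle-C\eta\Lambda N\\
&\ge\Big(\frac{c_1}3-C\eta-C_\eta\delta(r)\Big)\Lambda N .
\end{align*}
We now fix $\eta$ and then, using \eqref{delta}, fix $r_0$, so that the last bracket is at least $c_1/4$.

By \eqref{start}, $\det\mathcal M(t_1)\ge c_\eta^{2N}$. Also $2t_1\le t_0\le1$, because $t_1\le\omega^{-1/2}$ and $\vartheta_0<\frac12$. The largest eigenvalue of $\mathcal M(t_0)$ is at least $(\det\mathcal M(t_0))^{1/N}$. Consequently there is a $\bq\in W_*$ with $\|\bq\|_2=1$ and
\begin{align}\label{big}
\|U_\bq(t_0)\|\ge c_\eta\exp(c_1\Lambda t_0/8).
\end{align}

\smallskip
STEP 7: \textit{Truncation in time.} Let $\varphi(t):=\zeta(t/t_0)\Phi(t)$. The points $\nu+\ii\xi$ with $\xi$ in the support of $\psi$ lie on the vertical part of $\Gamma_\ell$. By \eqref{contour},
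\[
Y(t_0)-U_\bq(t_0)=\frac1{2\pi\ii}\int_{\Gamma_\ell}\ee^{pt_0}\big(\tilde\varphi(p)-\psi(\xi)\big)R(p)\,\iota\bq\dd p,\qquad\xi=\im p .
\]
For $|\xi|\le\ell$ we have
\[
|\tilde\varphi(p)-\psi(\xi)|\le\int_{|t|\ge t_0/2}|\check\psi|\le C\ee^{-\gamma(\kappa t_0/2)^\theta}.
\]
For $|\xi|>\ell$ we have $\psi(\xi)=0$, and
\[
\tilde\varphi(p)=\frac{t_0}{2\pi}\int_\R\psi(\xi')\,\tilde\zeta\big(t_0(p-\nu-\ii\xi')\big)\dd\xi',
\]
where $|\xi-\xi'|\ge|\xi|/2$ on the support of $\psi$. Here we apply \eqref{PW} to $\zeta$.

Put $y:=t_0\max(|\xi|,\ell)$, so that $t_0\re p\le y^{\theta_0}$ and $y\ge c\omega^{1/2}$. In both cases the integrand has norm at most $C\omega\exp(2y^{\theta_0}-c_\eta y^\theta)$. It follows that $\|Y(t_0)-U_\bq(t_0)\|=o(1)$. Since $r\Lambda\ge\omega^{\vartheta_0}$, inequality \eqref{big} now proves the assertion, with $c_*=c_1/(128c_\infty)$. $\quad\Box$

\section{Nonexistence of weak solutions}

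We can now state and prove the main result.

\begin{theorem}\label{th:non}
Assume \eqref{coeff}, and suppose that $\mathcal N:=\{\bx\in\Omega:\tau(\bx)>\rho(\bx)\}$ has positive measure. Set
\[
\alpha_*:=\operatorname*{ess\,inf}_{\mathcal N}\alpha,\qquad s_*:=\frac1{1-\alpha_*}.
\]
\begin{itemize}
\item[\rm(a)] Let $1<s<s_*$. For every $T>0$ and every $\bF\in\cG_c^s((0,T);\LL^2)$, the problem with zero initial data has a weak solution on $(0,T)$.
\item[\rm(b)] Suppose either that \eqref{log} holds and $s>s_*$, or that $\alpha$ is constant and $s=s_*$. For every $T>0$ there is an $\bF\in\cG_c^s((0,T)\times\Omega)$ for which the problem with zero initial data has no weak solution on $(0,T)$.
\item[\rm(c)] Suppose that \eqref{log} holds and $s>s_*$. There is an $\bh\in\cG_c^s(\Omega)$ for which the problem with $\bg=\mathbf 0$, $\bs=\mathbf 0$, $\bF=\mathbf 0$ has no weak solution on any interval $(0,T)$.
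\end{itemize}
\end{theorem}

\noindent\textit{Proof.}
STEP 1: \textit{Proof of (a).} For $\re p\ge0$ and $|p|\ge1$ we have $\re b(p)\ge0$ outside $\mathcal N$, and $|b(p)|\le C|p|^{1-\alpha_*}$ a.e.\ on $\mathcal N$. Lemma \ref{le:contour} therefore applies with $\theta_1=1-\alpha_*$ and $\theta=1/s$.

\smallskip
STEP 2: \textit{Choice of scales.} From here on $\theta$ is the exponent fixed in Section 5, so that $1/\theta<1/(1-\alpha_-)\le s$.

If $s>s_*$, we choose the origin in Section 5 so that, in addition, \eqref{log} holds there and $1-\alpha_0>1/s$. We take $r=\omega^{-\vartheta}$, with $\vartheta\in(0,\vartheta_0]$ so small that
\begin{align}\label{expo}
1-\alpha_0-\vartheta>\max\Big(\frac1s,\ \frac{\vartheta}{s-1/\theta}\Big).
\end{align}
By \eqref{log}, there is an $A$ for which \eqref{scales} holds for all large $\omega$.

If $\alpha$ is constant and $s=s_*$, we take $A=1$ and the fixed value $r=\min(r_0,T)$.

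In either case, $t_0\le T/8$ for large $\omega$. Let $\bq$, $\Phi$ and $Y$ be given by Proposition \ref{pr:growth}, and put
\[
\varphi(t):=\zeta(t/t_0)\Phi(t),\qquad\bF_\omega(t,\bx):=\varphi(t-T/2)\,\bq(\bx).
\]

\smallskip
STEP 3: \textit{Gevrey norms of the data.} By the Cauchy--Schwarz inequality, the polynomial in \eqref{W} satisfies $|\partial^j\mathcal T|\le C\omega^{d/2}(2\omega)^{|j|}$. The derivatives of $\Phi$ are bounded in \eqref{Phi}. The derivatives of order $n$ of $\zeta(t/t_0)$ and $\chi(\bx/r)$ are bounded by $C(C/r)^n(n!)^{1/\theta}$. We use Leibniz's rule in the form $|fg|_{s,M}\le|f|_{s,M/2}|g|_{s,M/2}$, with suprema taken over the support of the cut-off, together with the inequality $x^n/(n!)^a\le\exp(ax^{1/a})$. For $M\ge2$ this gives
\begin{align}\label{gev}
|\bq|_{s,M}+|\partial_t\bF_\omega|_{s,M}\le C\omega^{2+d/2}\exp\Big(C(\omega/M)^{1/s}+Cr^{-1/(s-1/\theta)}\Big),
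\end{align}
with $C$ independent of $M$, $r$ and $\omega$.

If $s>s_*$, take $M=2$ and use \eqref{expo}. If $s=s_*$, then $1/s=1-\alpha_0$ and $r$ is fixed, and we take $M$ so large that $CM^{-1/s}\le c_*r/2$. In both cases we conclude that
\begin{align}\label{ratio}
\frac{\|Y(t_0)\|}{\omega\,|\bq|_{s,M}+|\partial_t\bF_\omega|_{s,M}}\to\infty\qquad\mbox{as $\omega\to\infty$}.
\end{align}

\smallskip
STEP 4: \textit{Proof of (b).} Take $\iota\bq=(\bq/\varrho,\mathbf 0)$. Let $\mathcal X$ be the Banach space of loads supported in $[T/4,3T/4]\times\overline{Q_{3r_0}}$ with finite norm $|\cdot|_{s,M}$. Suppose that every $\bF\in\mathcal X$ has a weak solution. By uniqueness the map $\bF\mapsto U$ is linear, and its graph is closed. Hence $\|U\|_{\LL^2(0,T;\cH)}\le C|\bF|_{s,M}$.

The solution for the load $\partial_t\bF_\omega\in\mathcal X$ is $\dot Y(\cdot-T/2)$. Since $Y(-t_0)=0$, it follows that $\|Y(t_0)\|\le C\sqrt T\,|\partial_t\bF_\omega|_{s,M}$. This contradicts \eqref{ratio}.

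\smallskip
STEP 5: \textit{Proof of (c).} Take $\iota\bq=(\bq,\mathbf 0)$. Now let $\mathcal X$ be the Banach space of vector fields supported in $\overline{Q_{3r_0}}$ with finite norm $|\cdot|_{s,2}$. Let $\mathcal X_n$ consist of those $\bh\in\mathcal X$ for which there is a solution $U^\bh$ on $(0,1/n)$ with $\|U^\bh\|_{\LL^2(0,1/n;\cH)}\le n$. Each $\mathcal X_n$ is convex and symmetric. It is also closed, by the weak compactness of balls in $\LL^2(0,1/n;\cH)$.

If (c) is false, then $\mathcal X=\bigcup_n\mathcal X_n$. By Baire's theorem, some $\mathcal X_n$ then contains a neighbourhood of zero. With $T=1/n$, we obtain $\|U^\bh\|_{\LL^2(0,T;\cH)}\le C|\bh|_{s,2}$ for all $\bh\in\mathcal X$.

Convolving \eqref{sysint} with $\varphi(\cdot-T/2)$ and using uniqueness, we see that
\[
Y(\cdot-T/2)=\varphi(\cdot-T/2)\ast U^\bq\qquad\mbox{on $(0,T)$}.
\]
Therefore $\|Y(t_0)\|\le C\|\varphi\|_{\LL^2(\R)}|\bq|_{s,2}\le C\omega|\bq|_{s,2}$. This again contradicts \eqref{ratio}. $\quad\Box$

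\medskip

Theorems \ref{th:exist} and \ref{th:non} together give the characterization announced in Section 1.

\begin{corollary}\label{cor}
Assume \eqref{coeff}, and suppose that $\alpha$ is constant or, more generally, satisfies \eqref{log}. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $\tau\le\rho$ a.e.\ in $\Omega$;
\item[\rm(ii)] for every $T>0$ and all data \eqref{admiss} there is a unique weak solution, which is strongly continuous in the energy space and satisfies \eqref{EE};
\item[\rm(iii)] for every $\bh\in\CC^\infty_c(\Omega)$, the other data being zero, there is a weak solution on some interval $(0,T)$;
\item[\rm(iv)] for some $T>0$, the problem with zero initial data has a weak solution for every $\bF\in\CC_c^\infty((0,T)\times\Omega)$.
\end{itemize}
\end{corollary}

\begin{remark}
The equivalence is specific to fractional orders. If $\alpha=1$, then $\partial_t(k\ast\bsig)=k(0)\bsig+\dot k\ast\bsig$ is a bounded Volterra perturbation of $\cA$, and the problem is well-posed for either sign of $\beta$.
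\end{remark}

It remains to examine the hypothesis \eqref{log}. If the order is slightly less regular, strong damping on a thin dense set can overcome the growth elsewhere.

\begin{theorem}\label{th:ex}
Let $\Omega=\R^d$. There are coefficients satisfying \eqref{coeff}, with $\tau>\rho$ on a set of positive measure and
\[
|\alpha(\bx)-\alpha(\bx')|\le60\,\frac{\log\log(1/|\bx-\bx'|)}{\log(1/|\bx-\bx'|)}\qquad\mbox{for small $|\bx-\bx'|$},
\]
such that, for every $T>0$ and all data \eqref{admiss}, a unique weak solution exists. It depends continuously on the data in the norms of Definition \ref{def}.
\end{theorem}

\noindent\textit{Proof.}
STEP 1: \textit{The material.} For $n\ge1$, let
\[
O_n:=\Big\{y\in\R:\dist(y,2^{-n}\mathbb Z)<\frac{2^{-n}}{8n^2}\Big\},
\]
and let $O_n'$ be defined in the same way with $16n^2$ in place of $8n^2$. The densities of these periodic sets are $1/(4n^2)$ and $1/(8n^2)$. The closed set $\mathcal K:=\R\setminus\bigcup_nO_n$ thus has positive measure. On $O_n'$ the distance to $\mathcal K$ is at least $2^{-n}/(16n^2)\ge2^{-5n}$.

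Choose a continuous, nondecreasing, concave function $\varpi:[0,\infty)\to[0,\frac18]$ with $\varpi(0)=0$ and $\varpi(y)=60\log\log(1/y)/\log(1/y)$ for small $y>0$. Set
\[
\alpha(\bx):=\tfrac14-\varpi(\dist(x_1,\mathcal K)),\qquad\beta(\bx):=\begin{cases}-\frac12&\mbox{if $x_1\in\mathcal K$},\\ 1&\mbox{otherwise}.\end{cases}
\]
Take $\varrho=\rho=1$, and define $\tau$ and $\sC$ by $\tau^{-\alpha}=1+\beta$ and $\sG=I$. Since $\varpi$ is subadditive, it is a modulus of continuity for $\alpha$.

\smallskip
STEP 2: \textit{A resolvent estimate.} Let $\re p>0$ with $|p|$ large, and choose $n$ so that $|p|^2\le2^n<2|p|^2$. Then $\log|p|\ge\frac n4\log2$, so $|p|^{\varpi(2^{-5n})}\ge n^3$. By \eqref{symbol},
\[
\re b\ge cn^3|p|^{3/4}\ \mbox{ if $x_1\in O_n'$},\qquad\re b\ge-|p|^{3/4}\ \mbox{ and }\ |b|\le|p|^{7/8}\ \mbox{ everywhere}.
\]
Suppose that $(p+\cA+bP)U=F$, with $U=(\bv,\bsig)$ and $F=(F_1,F_2)$. This means that
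\[
p\bv-\Div\bsig=F_1,\qquad(p+b)\bsig-\beps(\bv)=F_2 .
\]
Testing the first equation with $\bv$ and using the second, we find that
\begin{align}\label{equi2}
\|U\|^2\le C\|\bsig\|_2^2+C|p|^{-2}\|F\|^2 .
\end{align}
Lemma \ref{le:elliptic}, with $\bu=\bv/p$, $\bZ=(F_2-b\bsig)/p$ and $\Xi=|p|^2$, gives
\[
\|(I-\Pi)\bsig\|_2\le C|p|^{-1/8}\|U\|+C|p|^{-1}\|F\| .
\]
The Fourier transform of the integrable function $|\Pi\bsig|^2$ vanishes outside the ball of radius $2\Xi<2\pi\cdot2^n$. Hence only the constant Fourier mode of $1_{O_n'}$ contributes to $\int_{x_1\in O_n'}|\Pi\bsig|^2$, and this integral equals $\|\Pi\bsig\|_2^2/(8n^2)$. It follows that
\[
\int_{x_1\in O_n'}|\bsig|^2\dd\bx\ge\frac{\|\bsig\|_2^2}{16n^2}-2\|(I-\Pi)\bsig\|_2^2 .
\]
Combining these estimates with $\|F\|\|U\|\ge\re\langle F,U\rangle\ge\int\re b\,|\bsig|^2\dd\bx$, we obtain
\[
\|F\|\|U\|\ge|p|^{3/4}\Big[(cn-1)\|\bsig\|_2^2-Cn^3\big(|p|^{-1/4}\|U\|^2+|p|^{-2}\|F\|^2\big)\Big].
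\]
Here $n$ is comparable to $\log|p|$. By \eqref{equi2}, the right-hand side is at least $|p|^{3/4}\|U\|^2-|p|^{-3/4}\|F\|^2$ when $|p|$ is large. Therefore $\|U\|\le2|p|^{-3/4}\|F\|$.

\smallskip
STEP 3: \textit{Inversion.} This a priori bound holds throughout a half-plane $\re p>p_0>0$. The set of points of that half-plane at which $R(p)$ exists is open, and it contains all large real $p$. By the bound it is also relatively closed. Hence $R(p)$ exists in the whole half-plane, with $\|R(p)\|\le2|p|^{-3/4}$.

For $U_0\in\cH$ and $F\in\LL^1(0,T;\cH)$, the function $R(p)(U_0+\tilde F(p))$ thus belongs to the Hardy space $H^2$ of the half-plane. By the Paley--Wiener theorem it is the Laplace transform of a function $U$ with
\[
\|\ee^{-p_0t}U\|_{\LL^2(0,\infty;\cH)}\le C\big(\|U_0\|+\|F\|_{\LL^1(0,T;\cH)}\big).
\]
Since $\cA$ is closed, the uniqueness theorem for the Laplace transform shows that $U$ satisfies \eqref{sysint}. The choice \eqref{data}, together with \eqref{creep} and Lemma \ref{le:speed}, completes the proof. $\quad\Box$

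\bigskip

Two questions are not settled here. For nonconstant $\alpha$, Theorem \ref{th:non} leaves open the single Gevrey order $s=s_*$. In addition, the law \eqref{law} uses the same pair of times for all components of the strain, which is why $\beta$ is a scalar. If shear and bulk deformations relax differently, then $\beta$ becomes a tensor that may be indefinite at a single point. We do not give a necessary and sufficient condition for that more general model.

\end{document}
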